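\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\bull}{\hfill$\Box$}
\begin{document}
\title{Completeness of Scattering Solutions in Cones and Inverse Scattering at a Fixed Energy without Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two short-range electromagnetic potentials in $\R^n$, $n\ge3$, that agree outside a closed convex cone containing no line, and that have the same scattering matrix at one positive energy, have the same electric potential and the same magnetic field. The cone may be almost a half-space. Only the short-range bounds are assumed inside it, and only the waves that arrive and leave outside it are used.

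We then drop the decay altogether. An arbitrary bounded potential supported in a circular cone of half-angle less than $3\pi/8$, for instance in an octant of $\R^3$, is determined by its reflection operator at a single energy. The resolvent must have a boundary value at this energy, which is the case for almost every energy.

Both results rest on a Rellich theorem outside a cone, with no boundary condition, and on the resulting completeness of the scattering solutions on the whole infinite cone.
\end{abstract}

\section{Introduction}

We study the equation
\begin{equation}\label{eq}
(i\nabla+A)^2\phi+V\phi=E\phi,\qquad E=k^2,\quad k>0,
\end{equation}
in $\R^n$, $n\ge3$. When $V$ and $A$ are of short range, that is, $O(|x|^{-\rho})$ with $\rho>1$, the behaviour of the solutions at infinity is described by the scattering matrix $S(E)$, a unitary operator in $L^2(\Sp)$. The inverse problem at a fixed energy is to recover $V$ and $\curl A$ from $S(E)$ for one value of $E$.

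Weder \cite{we1,we2} solved this problem for short-range potentials that are known outside a ball. He showed that the averaged scattering solutions approximate all solutions in a bounded region, and this makes the complex exponential solutions of the Calder\'on problem available. The approximation and the use of growing exponentials both depend on the unknown region being bounded.

In this paper the unknown region is infinite and may fill almost half of the space. Let
\begin{equation}\label{cone}
\Gamma:=\{x: x_n\ge|x|\cos\theta\},\quad 0<\theta<\pi/2,\qquad \Omega:=\Sp\setminus\Gamma .
\end{equation}
After a rigid motion, every closed convex set that contains no line lies in such a cone. We call \emph{reflection operator} the part of the scattering data that concerns waves arriving from $\Omega$ and leaving through $\Omega$.

In Theorem \ref{short} we prove that two short-range electromagnetic potentials that agree outside $\Gamma$, and have the same reflection operator at one energy, have the same electric potential and magnetic field. For bounded potentials this contains the uniqueness theorems of \cite{we1,we2}. Even when the difference has compact support it is new in that little more than a hemisphere of directions is needed, although the scattering amplitude need not be analytic.

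In Theorem \ref{nodecay} we show that decay is not needed at all. A potential that is merely bounded and is supported in $\Gamma$, with $\theta<3\pi/8$, is determined by its reflection operator at one energy outside a null set. Thus a crystal, a quasicrystal or a disordered alloy that fills an octant of $\R^3$ is determined by the waves it reflects at a single energy. For potentials that are $O(|x|^{-1/2})$, every $\theta<\pi/2$ is allowed.

Uniqueness at a fixed energy is classical for compactly supported potentials \cite{su,nsu} and for exponentially decreasing ones \cite{no,er,uv}. Weder and Yafaev \cite{wy} recovered the terms of an asymptotic expansion at infinity, and by \cite{we2} this gives uniqueness if the expansion converges to the potential. Theorem \ref{exp} shows that convergence outside $\Gamma$ is enough. Some hypothesis is necessary, since there are transparent short-range potentials in dimension three \cite{cs} and transparent Schwartz potentials in dimension two \cite{gn}. See \cite{dn} for the radial problem. Each of these positive results requires the potential to be small or rigid at infinity in all directions. We know of no earlier fixed-energy uniqueness theorem for a class of potentials with neither decay nor a periodic or stratified structure.

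Our method draws on several sources. The passage from a Rellich theorem to completeness follows \cite{we1,we2}. For the free Helmholtz equation, a Rellich theorem in conical domains was proved in \cite{bfht} by Fourier analysis. We need it with rough short-range coefficients, and we use exponential weights and a convex multiplier in the tradition of \cite{fh,is}. The exponential solutions go back to \cite{su}, and the use of holomorphic amplitudes in the magnetic problem to \cite{sun,er,dksu}. The new point is that \emph{both} solutions of the pair can be made to decay in the whole cone. The angle $3\pi/8$ arises when the Phragm\'en--Lindel\"of exponent of the cone is compared with the exponent $4/3$ known from Meshkov's work \cite{mes}. Related problems with data on a boundary are treated in \cite{sw,ki} for unbounded domains, and in \cite{oa} for compact manifolds and partial data. We do not use these results.

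A half-space is not allowed if complex potentials are admitted (Remark \ref{sharp}). We do not know whether it is allowed for real potentials, or whether the angle $3\pi/8$ can be increased.

Section 2 collects the facts from scattering theory and defines the reflection operator. Section 3 contains the Rellich theorem and the completeness theorem. Section 4 contains the exponential solutions and the uniqueness theorems.

\section{Basic Results}

We write $\jx=(1+|x|^2)^{1/2}$, $\hat x=x/|x|$, $L^2_s=\jx^{-s}L^2$, and $\mathbb H^2_s=\jx^{-s}\mathbb H^2$, where $\mathbb H^2$ is the Sobolev space. Integrals of products carry no complex conjugation unless it is shown. The Fourier transform is $\hat h(\xi)=\int e^{-i\xi\cdot x}h\,dx$, and $\check b$ is the inverse transform of $b$. Put
\[
P:=-\Delta-E,\qquad R_0^\pm:=(-\Delta-E\mp i0)^{-1}.
\]
We use two standard facts.

\noindent{\bf (F1)} \cite{ag} For $s>1/2$ the operators $R_0^\pm$ are bounded from $L^2_s$ to $\mathbb H^2_{-s}$. If $h\in L^2_s$, $1/2<s<1$, and the trace of $\hat h$ on the sphere $|\xi|=k$ is zero, then $R_0^+h\in L^2_{s-1}$.

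\noindent{\bf (F2)} \cite[Ch.~1]{me} If $\psi$ is the sum of a Schwartz function and a compactly supported distribution, then $R_0^\pm\psi$ has at infinity an expansion
\begin{equation}\label{far}
e^{\pm ik|x|}|x|^{-(n-1)/2}\sum_{j\ge0}a_j(\hat x)|x|^{-j},
\end{equation}
which may be differentiated. Here $a_0=c_\pm\hat\psi(\pm k\hat x)$. The equation determines each $a_j$ from $a_0$ through a differential operator on $\Sp$ that depends polynomially on $1/k$. In particular, $R_0^\pm\psi$ decays rapidly in any direction near which $a_0$ vanishes.

We consider $H:=(i\nabla+A)^2+V=-\Delta+Q$ for two classes of real potentials. A tilde indicates that $A$ is replaced by $-A$, so that $\tilde H$ is the transpose of $H$. We put $R_+:=(H-E-i0)^{-1}$, whose transpose is $\tilde R_+$.

\noindent{\bf Class I.} Here $A\in C^2$, and for some $\rho>1$,
\[
|V(x)|+\sum_{|\alpha|\le2}|\partial^\alpha A(x)|\le C\jx^{-\rho}.
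\]
We may take $\rho<2$, and we set $N:=\rho/2$. For every $E>0$ the operator $R_+$ is bounded from $L^2_N$ to $\mathbb H^2_{-N}$. The averaged scattering solutions are
\[
\phi_f:=(I-R_+Q)\phi_{0,f},\qquad \phi_{0,f}(x):=\int_{\Sp}e^{ik\omega\cdot x}f(\omega)\,d\omega ,
\]
and $((S(E)-I)f,g)$ is a fixed nonzero multiple of $\int Q\phi_f\,\overline{\phi_{0,g}}$. See \cite[Section 2]{we2}. We say that $\phi_f$ is \emph{incident from $\Omega$} if $f\in L^2(-\Omega)$. The reflection operator is $\mathcal R(E):=\mathbf 1_\Omega S(E)\mathbf 1_{-\Omega}$.

For two potentials, the resolvent identity gives
\[
(Q_1-Q_1R_+^{(1)}Q_1)-(Q_2-Q_2R_+^{(2)}Q_2)=(I-Q_2R^{(2)}_+)(Q_1-Q_2)(I-R_+^{(1)}Q_1).
\]
Therefore $\mathcal R_1(E)=\mathcal R_2(E)$ implies
\begin{equation}\label{orth}
\int\tilde\phi^{(2)}_g\,(Q_1-Q_2)\phi^{(1)}_f\,dx=0,\qquad f,g\in L^2(-\Omega).
\end{equation}

\noindent{\bf Class II.} Here $A=0$, $V$ vanishes outside $\Gamma$, and for some $0\le\sigma\le1/2$,
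\[
|V(x)|\le C\jx^{-\sigma}.
\]
We call $E>0$ \emph{regular} if, for some $N>1/2$, the operators $(H-E-i\varepsilon)^{-1}:L^2_N\to L^2_{-N}$ converge in norm as $\varepsilon\downarrow0$. The limit $R_+$ then maps into $\mathbb H^2_{-N}$.

Almost every $E>0$ is regular. Indeed, if $N>n/2$, the product of $\jx^{-N}$ with the spectral projection of $H$ on a bounded interval is Hilbert--Schmidt. By the Birman--Entina theorem \cite[Section 6.1]{ya}, a resolvent sandwiched between Hilbert--Schmidt operators has boundary values in norm almost everywhere.

For $f\in C_0^\infty(\Omega)$, Borel's lemma gives smooth functions $U_f^\pm$ that vanish on $\Gamma$, have the expansion \eqref{far} with $a_0=f$, and are such that $PU^\pm_f$ is a Schwartz function. They are unique up to Schwartz functions. At a regular energy we define the solutions \emph{incident from $\Omega$}, and the reflection operator, by
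\begin{equation}\label{refl}
\phi_f:=U_f^--R_+PU_f^-,\qquad
\langle\mathcal R(E)f,g\rangle:=\frac1{2ik}\int\phi_f\,PU_g^-\,dx,\qquad f,g\in C_0^\infty(\Omega).
\end{equation}
Neither depends on the choice of the $U^-$. If $\phi_f-U_f^-$ has an outgoing amplitude in $\Omega$ in the usual sense, Green's formula shows that it equals $\mathcal R(E)f$. Thus for short-range $V$ the two definitions of $\mathcal R(E)$ describe the same data.

\begin{lemma}\label{out}
Let $V$ be of Class II and let $E$ be regular. Then $R_+PU_f^+=U_f^+$ for all $f\in C_0^\infty(\Omega)$.
\end{lemma}

\pf Let $U_\kappa$ be the sum of the first $J$ terms of the outgoing expansion \eqref{far}, computed with $\kappa=\sqrt{E+i\varepsilon}$ in place of $k$ and cut off near the origin. For $\varepsilon>0$ it lies in $\mathbb H^2$ and vanishes on $\Gamma$, so $U_\kappa=(H-\kappa^2)^{-1}(-\Delta-\kappa^2)U_\kappa$. If $J$ is large, $(-\Delta-\kappa^2)U_\kappa\to PU_k$ in $L^2_N$ as $\varepsilon\downarrow0$. Hence $U_k=R_+PU_k$. The difference $U_f^+-U_k$ vanishes on $\Gamma$ and lies in $\mathbb H^2_N$, where $R_+(H-E)$ is the identity. \bull

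\section{Completeness of Solutions}

We say that $w$ \emph{has no far field in $\Omega$} if there is $t<1/2$ such that $\jx^{-t}w$ is square integrable on $\{|x|>1,\ \hat x\in K\}$ for every compact $K\subset\Omega$. For a real function $F$ we write $F''(\zeta):=\sum\partial_j\partial_lF\,\zeta_j\bar\zeta_l$.

\begin{lemma}\label{rellich}
Let $w\in\mathbb H^2_{\rm loc}(\R^n\setminus\Gamma)$ satisfy $|Pw|\le C\jx^{-\rho}(|w|+|\nabla w|)$ with $\rho>1$. If $w$ has no far field in $\Omega$, then $w=0$ in $\R^n\setminus\Gamma$.
\end{lemma}

\pf {\it Step 1. A convex function.} We may assume that $0<t<1/2$. Put $d:=2-2t\in(1,2)$. Fix $0<\varkappa<\cos\theta$ and an integer $p\ge4$ with $1/p<\rho-1$. We work in the cone where
\[
a:=\varkappa-x_n/|x|>0 .
\]
By interior elliptic estimates, $\jx^{-t}\nabla w$ is also square integrable there for large $|x|$.

Let $q(a)$, $a>0$, be smooth and convex, equal to $a^p$ near zero, and affine for $a\ge\varkappa/2$. Define
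\[
r:=|x|\,q(a),\qquad\varphi:=r^d,\qquad\lambda:=\varphi/|x|^2=r^{d-2}q^2,\qquad\ell:=a|x| .
\]
The vector $e:=|x|\nabla a$ is orthogonal to $x$, and $|e|^2=1-(\varkappa-a)^2$. If $\zeta_\perp$ is the part of $\zeta$ orthogonal to $x$, then
\[
\nabla r=q\,\hat x+q'e,\qquad
|x|\,r''(\zeta)=q''|e\cdot\zeta|^2+\bigl(q+(\varkappa-a)q'\bigr)|\zeta_\perp|^2 .
\]
On the range of $a$ we have $q\asymp a^p$ and $q'^2\le C(qq''+q^2)$. Also $q+(\varkappa-a)q'\ge cq$, because the left side is a positive constant for $a\ge\varkappa/2$. Hence
\[
r\,r''(\zeta)\ge c\bigl(q'^2|e\cdot\zeta|^2+q^2|\zeta_\perp|^2\bigr).
\]
Now $\varphi''(\zeta)=dr^{d-2}\bigl((d-1)|\nabla r\cdot\zeta|^2+rr''(\zeta)\bigr)$ and $q\,\hat x\cdot\zeta=\nabla r\cdot\zeta-q'e\cdot\zeta$. This gives the first of the inequalities
\begin{equation}\label{convex}
\varphi''(\zeta)\ge c_0\lambda|\zeta|^2,\qquad
|\nabla r|^4\le C_0\bigl(r\,r''(\nabla r)+q^2|\nabla r|^2\bigr).
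\end{equation}
The second follows from $|\nabla r|^2=q^2+q'^2|e|^2$ and $e\cdot\nabla r=q'|e|^2$. We also have
\begin{equation}\label{sizes}
|\nabla r|\asymp r/\ell,\qquad|\partial^\alpha r|\le C_\alpha r\ell^{-|\alpha|},\qquad r\le C\ell,\qquad
a\ge c|x|^{-1/p}\ \text{ where } r\ge1 .
\end{equation}

{\it Step 2. A Carleman estimate with bounded weights.} Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $\tau\ge1$ and $0<\epsilon<1$ put
\[
F:=g(r),\qquad g'(r)=\tau r^{-\epsilon}\chi(r/L),\quad g(0)=0,
\]
where $\tau L^{-\epsilon}\le1$. Then $\nabla F=\gamma\nabla\varphi$ with $\gamma\ge0$.

Let $u\in\mathbb H^2$ have compact support in $\{r>r_0\}$, $r_0\ge1$. Put $v:=e^Fu$, $Mv:=2\nabla\varphi\cdot\nabla v+(\Delta\varphi)v$ and $m:=\nabla\gamma\cdot\nabla\varphi$. Then
\[
e^FPu=-\Delta v+(m-E-|\nabla F|^2)v+\gamma Mv .
\]
Integration by parts gives
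\begin{align}
\re\int e^FPu\,\overline{Mv}
&=\int2\varphi''(\nabla v)+\gamma|Mv|^2
+\Bigl(\nabla\varphi\cdot\nabla(|\nabla F|^2-m)-\tfrac12\Delta^2\varphi\Bigr)|v|^2,\label{id1}\\
\re\int e^FPu\,\lambda\bar v
&=\int\lambda|\nabla v|^2-\Bigl(\lambda(E+|\nabla F|^2)+\tfrac12\Delta\lambda+\nabla F\cdot\nabla\lambda\Bigr)|v|^2 .\label{id2}
\end{align}
Subtract $c_0$ times \eqref{id2} from \eqref{id1}. By \eqref{convex}, the main terms are at least
\begin{equation}\label{main}
c_0\int\lambda\bigl(|\nabla v|^2+(E+|\nabla F|^2)|v|^2\bigr).
\end{equation}
We estimate the other coefficients of $|v|^2$. First,
\[
\nabla\varphi\cdot\nabla|\nabla F|^2=2dr^{d-1}\bigl(g'g''|\nabla r|^4+g'^2r''(\nabla r)\bigr).
\]
For $r\le L$ we have $g''=-\epsilon g'/r$. If $\epsilon C_0\le1$, then \eqref{convex} bounds this expression from below by $-2dC_0\epsilon\lambda|\nabla F|^2$. For $r\ge L$ it is at least $-C\tau^2L^{-2\epsilon}\lambda$, because $|\nabla r|^4\le Cq^4a^{-4}\le Cq^2$.

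Next, $m$ vanishes for $r\ge2L$. For $r\le2L$, \eqref{sizes} gives $|\nabla\varphi\cdot\nabla m|\le C\varphi\ell^{-4}\tau r^{1-\epsilon}$ and $\tau r^{1-\epsilon}\le C\ell(1+|\nabla F|)$. Consequently
\[
|\nabla\varphi\cdot\nabla m|+|\Delta^2\varphi|+|\Delta\lambda|+|\nabla F\cdot\nabla\lambda|
\le C\lambda\frac{|x|^2}{\ell^{3}}(1+|\nabla F|)\le C\lambda|x|^{-1/4}(1+|\nabla F|).
\]
Choose $\epsilon$ small, then $r_0$ large, and for each $\tau$ take $L$ large. Then all these terms are absorbed by half of \eqref{main}. Since $|Mv|+\lambda|v|\le C\varphi\ell^{-1}(|\nabla v|+|v|)$, the Schwarz inequality yields
\begin{equation}\label{carl1}
\int\lambda e^{2F}(|u|^2+|\nabla u|^2)\le C\int\varphi\,a^{-2}e^{2F}|Pu|^2,
\end{equation}
with $C$ independent of $\tau$, $L$ and of further increases of $r_0$.

{\it Step 3. Conclusion.} Apply \eqref{carl1} to $u=(1-\chi(r/r_0'))\chi(|x|/R)\,w$, with $r_0'>r_0$ fixed. The terms coming from $Pw$ are absorbed if $r_0$ is large, because
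\[
\varphi a^{-2}\jx^{-2\rho}\le C\lambda|x|^{2-2\rho+2/p}
\]
and the exponent is negative.

The derivatives of the second cutoff carry the weight $\varphi a^{-2}R^{-2}\le C|x|^{-2t}$ on $R\le|x|\le2R$. Since $F$ is bounded, their contribution tends to zero as $R\to\infty$. The derivatives of the first cutoff carry the weight $\varphi a^{-2}\ell^{-2}\le C|x|^{-1}$ on $r_0'\le r\le2r_0'$. Therefore
\[
\int_{r>3r_0'}\lambda|w|^2\le Ce^{2g(2r_0')-2g(3r_0')}\le Ce^{-c\tau}.
\]
Letting $\tau\to\infty$, we find that $w$ vanishes on an open set. The set $\R^n\setminus\Gamma$ is connected, so $w=0$ there by unique continuation \cite{ho}. \bull

The next lemma verifies the hypothesis on the far field in the two situations that we need.

\begin{lemma}\label{nofar}
The function $w$ has no far field in $\Omega$ in each of the following cases.

{\rm(a)} $w=R_0^+h$, where $h\in L^2_s$, $1/2<s<1$, and the trace of $\hat h$ on $k\Omega$ is zero.

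{\rm(b)} $w\in\mathbb H^2_{-N}$ for some $N$, $Pw$ is supported in $\Gamma$, and $\int w\,PU_f^\pm=0$ for both signs and all $f\in C_0^\infty(\Omega)$.
\end{lemma}

\pf (a) Let $K\subset\Omega$ be compact. Take $b\in C_0^\infty(\R^n)$, equal to one near $kK$, whose restriction to the sphere $|\xi|=k$ is supported in $k\Omega$. By (F1), $R_0^+(\check b*h)\in L^2_{s-1}$. The rest of $w$ is $G*h$, where $G:=R_0^+(\delta-\check b)$. By (F2), $G$ decays rapidly in a conic neighbourhood of $K$.

Let $\hat x\in K$ and $R\le|x|\le2R$. If $\epsilon$ is small, the part of $h$ in $|y|\le\epsilon R$ contributes $O(R^{-\infty})$. For $1/2<s'<s$, the other part has norm $O(R^{s'-s})$ in $L^2_{s'}$. By (F1) its contribution has $L^2$ norm $O(R^{2s'-s})$ on this set. Since $2s'-s<1/2$ when $s'$ is close to $1/2$, the assertion follows by summing over dyadic $R$.

(b) Let $C$ be a narrow closed convex cone around a given direction of $\Omega$, with $C\cap\Gamma=\{0\}$. Then $K:=\Gamma-C$ is a closed convex cone containing no line, and $|y-x|\ge c(|x|+|y|)$ for $x\in C$, $y\in\Gamma$. Take $b\in C_0^\infty(\R^n)$ equal to one near $\{\xi\in K:|\xi|=k\}$ and equal to zero near the opposite set. Then
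\[
G:=R_0^+(\delta-\check b)+R_0^-\check b
\]
is a fundamental solution of $P$. By (F2) it decays rapidly in $K$.

Let $\psi\in C_0^\infty$. As $\Gamma\subset K$, (F2) also gives $G*\psi=U_f^++U_{f'}^-+U_0$, with $f,f'\in C_0^\infty(\Omega)$ and $U_0$ a Schwartz function. On $\Gamma$ we have $G*\psi=U_0$. Hence
\[
\int w\psi=\int w\,PU_0=\int(Pw)\,U_0=\int(Pw)\,(G*\psi).
\]
Thus $w(x)=\int_\Gamma G(y-x)Pw(y)\,dy$ in the interior of $C$, and this decays rapidly as $|x|\to\infty$. \bull

We shall use the following form of Green's formula. Let $w\in\mathbb H^2_{-N}$ be supported in $\Gamma$. Let $u$ solve \eqref{eq} in an open neighbourhood of $\Gamma$, with $u\in L^2_N(\Gamma)$. Then
\begin{equation}\label{green}
\int u\,(\tilde H-E)w\,dx=0 .
\end{equation}
This is clear with $\chi(|x|/R)w$ in place of $w$, and we let $R\to\infty$.

\begin{theorem}\label{complete}
Let the potentials be of Class I, or of Class II with $E$ regular. Let $u$ solve \eqref{eq} in an open neighbourhood of $\Gamma$, and suppose that $u\in L^2_N(\Gamma)$. Then $u$ is a limit in $L^2_{-N}(\Gamma)$ of scattering solutions incident from $\Omega$.
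\end{theorem}

\pf Let $g\in L^2_N$ be supported in $\Gamma$, and suppose that $\int g\phi_f=0$ for all these solutions. By the Hahn--Banach theorem it is enough to show that $\int gu=0$. Put $w:=\tilde R_+g$.

In Class I we have $w=R_0^+h$ with $h:=g-\tilde Qw\in L^2_N$. Moreover $\int h\phi_{0,f}=\int g\phi_f=0$ for $f\in L^2(-\Omega)$. So Lemma \ref{nofar}(a) applies.

In Class II, $Pw=g-Vw$ is supported in $\Gamma$. By \eqref{refl} and Lemma \ref{out},
\[
\int w\,PU_f^-=-\int g\phi_f=0,\qquad\int w\,PU_f^+=\int g\,U_f^+=0 .
\]
So Lemma \ref{nofar}(b) applies.

In both cases Lemma \ref{rellich} shows that $w$ is supported in $\Gamma$. Then \eqref{green} gives $\int gu=0$. \bull

\section{Inverse Problem}

Theorem \ref{complete} gives access only to solutions that decay in $\Gamma$. We now construct enough of them. We put $\sigma=1/2$ in Class I, and in both classes we assume that
\begin{equation}\label{angle}
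\theta<\frac{3\pi}{8-4\sigma}.
\end{equation}
For $\sigma=1/2$ this is no restriction. By \eqref{angle} we can fix $\beta\in(1,2)$ with
\begin{equation}\label{beta}
\beta\theta<\pi/2,\qquad3\beta>4-2\sigma .
\end{equation}

For this construction, and whenever we use it, we translate the coordinates so that the vertex of $\Gamma$ is at $(0,\dots,0,2)$. Let $\vartheta$ be the angle between $x$ and the positive $x_n$-axis. Then $\Gamma$ lies in
\[
\mathcal U:=\{|x|>1,\ \vartheta<\theta\},
\]
at a positive distance from $\partial\mathcal U$. Fix $0<\epsilon<\cos\beta\theta$ and put
\[
\Psi:=|x|^\beta(\epsilon-\cos\beta\vartheta),\qquad\text{so that}\quad\Psi\le-c|x|^\beta\ \text{ in }\mathcal U .
\]
Write $x=(x',x_n)=(x_1,x'',x_n)$, $z:=x_n+ix_1$ and $\mu:=\nabla z$. Then $\mu\cdot\mu=0$ and $\mu\cdot\nabla=2\bar\partial$, where $\bar\partial=\partial/\partial\bar z$. Let $\Phi_A$ be the convolution of $\frac i2\mu\cdot A$ with $1/(\pi z)$ in the variable $z$, so that
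\[
2\bar\partial\Phi_A=i\mu\cdot A .
\]
Since $\rho>1$, $\Phi_A$ is bounded together with its derivatives of order at most two, and $\Phi_A\to0$ as $|z|\to\infty$.

\begin{lemma}\label{cgo}
There is $t_0>0$ with the following property. Let $t\ge t_0$ and $\xi\in\R^{n-2}$. Let $b$ be holomorphic in $\re z>0$, with $b$ and all its derivatives bounded. For all large $\tau$ and either sign, \eqref{eq} has a solution in $\mathcal U$ of the form
\begin{equation}\label{sol}
u=e^{\mp i\tau z}a+y,\qquad a:=b(z)\exp\bigl(\Phi_A-tz^\beta-i\xi\cdot x''\bigr).
\end{equation}
Here $|a|\le Ce^{t\Psi-t\epsilon|x|^\beta}$ and, with $F:=\pm\tau x_1+t\Psi$,
\begin{equation}\label{rem}
\tau\|e^{-F}y\|_{L^2(\mathcal U)}+\|\jx^{-1}e^{-F}\nabla y\|_{L^2(\Gamma)}\le C,
\end{equation}
where $C$ is independent of $\tau$. In particular $u,\nabla u\in L^2_M(\Gamma)$ for every $M$.
\end{lemma}

\pf {\it Step 1. The weight.} Put $\varpi:=|x|^{\beta-2}$ and $\Psi_0:=-|x|^\beta\cos\beta\vartheta=-\re(x_n+i|x'|)^\beta$. The Hessian of $\Psi_0$ has the eigenvalues $\pm\beta(\beta-1)\varpi$ in the meridian plane. Its other eigenvalues are
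\[
\beta\varpi\,\frac{\sin((\beta-1)\vartheta)}{\sin\vartheta}\ge\beta(\beta-1)\varpi .
\]
The Hessian of $|x|^\beta$ is at least $\beta(\beta-1)\varpi$. Hence the trace of the Hessian of $\Psi$ on any two-dimensional plane is at least $3c_1\varpi$, for some $c_1>0$.

Moreover, $\partial_n\Psi=\beta|x|^{\beta-1}\bigl(\epsilon\cos\vartheta-\cos((\beta-1)\vartheta)\bigr)\le-c|x|^{\beta-1}$ in $\mathcal U$. It follows that
\begin{equation}\label{grad}
|\nabla F|\ge c_t\bigl(\tau+|x|^{\beta-1}\bigr).
\end{equation}
Constants with the subscript $t$ may depend on $t$ but not on $\tau$.

Put $\nu:=\nabla F/|\nabla F|$ and $m:=c_1t\varpi-F''(\nu)$. By \eqref{grad}, $|\partial^\alpha m|\le C_t\varpi$ for $|\alpha|\le2$. Splitting $\zeta\in\mathbb C^n$ into its parts parallel and orthogonal to $\nu$, we obtain from the bound on the traces
\begin{equation}\label{pseudo}
F''(\zeta)\ge(m+c_1t\varpi)|\zeta|^2-C_t\varpi|\nu\cdot\zeta|^2 .
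\end{equation}

{\it Step 2. The Carleman estimate.} Let $u\in C_0^\infty(\mathcal U)$ and $v:=e^Fu$. Then $e^FPu=Xv+Yv$, where $X:=-\Delta-E-|\nabla F|^2$ and $Y:=2\nabla F\cdot\nabla+\Delta F$. Integration by parts gives
\begin{align*}
\|e^FPu\|^2&=\|Xv\|^2+\|Yv\|^2+\int4F''(\nabla v)+\bigl(4F''(\nabla F)-\Delta^2F\bigr)|v|^2,\\
\int m|\nabla v|^2&=\int\bigl(m(E+|\nabla F|^2)+\tfrac12\Delta m\bigr)|v|^2+\re\int m\bar v\,Xv .
\end{align*}
Insert \eqref{pseudo} and the second identity into the first. Note that
\[
m|\nabla F|^2+F''(\nabla F)=c_1t\varpi|\nabla F|^2,\qquad
|\nu\cdot\nabla v|\le C_t\tau^{-1}(|Yv|+|v|).
\]
For large $\tau$ the error terms containing $Xv$ and $Yv$ are absorbed by $\|Xv\|^2+\|Yv\|^2$. The remaining errors are at most $C_t\int\varpi|v|^2$, and they are absorbed by \eqref{grad}. Hence, with $c$ independent of $t$, and for $\tau$ large depending on $t$,
\begin{equation}\label{carl2}
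\|e^FPu\|^2\ge c\,t\int\varpi e^{2F}\bigl(|\nabla u|^2+|\nabla F|^2|u|^2\bigr).
\end{equation}

We may replace $P$ by $\tilde H-E$ in \eqref{carl2}, with a smaller $c$. Indeed, $|A|^2\le C\varpi$, so the first-order term is absorbed when $t\ge t_0$. The coefficient of order zero is $O(|x|^{-\sigma})$. By \eqref{beta},
\[
\sup_{|x|>1}\frac{|x|^{-2\sigma}}{|x|^{\beta-2}(\tau+|x|^{\beta-1})^2}\longrightarrow0\qquad\text{as }\tau\to\infty,
\]
so this term is absorbed too.

By the Hahn--Banach theorem, the equation $(H-E)y=h$ therefore has a solution in $\mathcal U$ with
\begin{equation}\label{solve}
\|e^{-F}y\|\le C_t\tau^{-1}\|\varpi^{-1/2}e^{-F}h\|,
\end{equation}
whenever the right side is finite.

{\it Step 3. The solutions.} We have $\mu\cdot\mu=0$ and $\mu\cdot(i\nabla+A)a=0$. Therefore
\[
(H-E)(e^{\mp i\tau z}a)=e^{\mp i\tau z}(H-E)a=:-h .
\]
The function $\Psi_0$ increases with $|x'|$, and $|x_1|\le|x'|$. Hence $-\re z^\beta\le\Psi_0=\Psi-\epsilon|x|^\beta$. This gives the bound on $a$, and also $e^{-F}|h|\le C\jx^2e^{-t\epsilon|x|^\beta}$. Now \eqref{solve} gives $y$ and the first part of \eqref{rem}.

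For the second part, multiply the equation for $y$ by $\eta^2\jx^{-2}e^{-2F}\bar y$ and integrate. Here $\eta\in C_0^\infty(\mathcal U)$ runs through cutoffs with uniformly bounded gradients that exhaust $\Gamma$, and we use $|\nabla F|\le C_t\tau\jx$. \bull

For a bounded function $W$ supported in $\Gamma$ we put
\[
\mathcal LW(\kappa,\xi'):=\int W(x)e^{-\kappa x_n-i\xi'\cdot x'}dx,\qquad\kappa>0,\quad\xi'\in\R^{n-1}.
\]
This is analytic in $\kappa$. By the injectivity of the Fourier transform,
\begin{equation}\label{laplace}
\mathcal LW(\kappa,\xi')=0\ \text{ for }0<\kappa<|\xi'|\quad\Longrightarrow\quad W=0 .
\end{equation}

\begin{theorem}\label{short}
Let $n\ge3$ and $0<\theta<\pi/2$. Let $(V_j,A_j)$, $j=1,2$, be of Class I, with $V_1=V_2$ and $A_1=A_2$ outside $\Gamma$. If $\mathcal R_1(E)=\mathcal R_2(E)$ for some $E>0$, and in particular if $S_1(E)=S_2(E)$, then $V_1=V_2$ and $\curl A_1=\curl A_2$ in $\R^n$.
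\end{theorem}

\pf Let $u_1$ be the solution \eqref{sol} for $H_1$, with the upper sign. Let $\tilde u_2$ be the solution \eqref{sol} for $\tilde H_2$, with the lower sign, $b=1$ and $\xi=0$.

The function $(Q_1-Q_2)\phi_f^{(1)}$ lies in $L^2_N$ and is supported in $\Gamma$. By Theorem \ref{complete} we may replace $\tilde\phi_g^{(2)}$ by $\tilde u_2$ in \eqref{orth}. We integrate by parts and apply Theorem \ref{complete} again, now to $H_1$. This gives
\begin{equation}\label{key}
\int u_1\,(\tilde Q_1-\tilde Q_2)\tilde u_2\,dx=0 .
\end{equation}
The product of the two weights $e^{F}$ is $e^{2t\Psi}$, which is independent of $\tau$ and decays faster than any exponential in $\Gamma$. Hence \eqref{rem} justifies the limits $\tau\to\infty$ below.

{\it The magnetic field.} Put $\Phi:=\Phi_{A_1}-\Phi_{A_2}$. We have $\tilde Q_1-\tilde Q_2=-2i(A_1-A_2)\cdot\nabla+O(1)$. Dividing \eqref{key} by $\tau$ and letting $\tau\to\infty$, we obtain
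\[
\int(\bar\partial e^\Phi)\,b(z)\,e^{-2tz^\beta-i\xi\cdot x''}dx=0 .
\]
As $\xi$ is arbitrary, the integral over the $z$-plane vanishes for each $x''$.

Fix $x''$ and let $\Sigma:=\{|\arg z|\le\theta\}$. Then $\bar\partial\Phi$ is supported in $2+\Sigma$. Let $\mathcal C$ be the convolution of $e^{-2tz^\beta}\bar\partial e^\Phi$ with $1/(\pi z)$. It is bounded, and it is holomorphic outside $2+\Sigma$. The choice $b=(z-z_0)^{-1}$ shows that $\mathcal C(z_0)=0$ for $\re z_0<0$. So $\mathcal C=0$ outside $2+\Sigma$.

It follows that $e^\Phi-e^{2tz^\beta}\mathcal C$ is entire. It equals the bounded function $e^\Phi$ outside $2+\Sigma$, and it is $O(e^{2t|z|^\beta})$ in $\Sigma$. Since $\beta\theta<\pi/2$, the Phragm\'en--Lindel\"of theorem shows that it is bounded. Since $\Phi\to0$ at infinity, it equals one. Thus $\Phi=0$ outside $2+\Sigma$, and the integral of $e^{-\kappa z}\bar\partial\Phi$ over the plane is zero for every $\kappa>0$. Multiplying by $e^{-i\xi\cdot x''}$ and integrating in $x''$, we get
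\[
\mu\cdot\mathcal L(A_1-A_2)(\kappa,\xi')=0,\qquad\xi'=(\kappa,\xi).
\]

We may rotate the coordinates about the axis of $\Gamma$. So for $|\xi'|>\kappa$ this identity holds with $\mu=(ie,1)$ for every unit vector $e\in\R^{n-1}$ such that $e\cdot\xi'=\kappa$. As $n\ge3$, these vectors $\mu$ span the annihilator of $(i\xi',\kappa)$. Hence $\mathcal L(A_1-A_2)$ is parallel to $(i\xi',\kappa)$, which means that $\mathcal L\curl(A_1-A_2)=0$. By \eqref{laplace}, $\curl A_1=\curl A_2$.

{\it The electric potential.} Now $A_1-A_2=\nabla\psi$, and we may take $\psi=0$ outside $\Gamma$. Integration along rays that point perpendicularly away from the axis gives $\psi=O(|x|^{1-\rho})$. Such gauge transformations do not change the scattering matrix \cite[Section 4]{we2}. We may therefore assume that $A_1=A_2$. With $W:=V_1-V_2$, \eqref{key} becomes
\begin{equation}\label{keyV}
\int Wu_1\tilde u_2\,dx=0 .
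\end{equation}
Take $b=e^{-\kappa z}$ and let $\tau\to\infty$. The factors $e^{\pm\Phi_{A_1}}$ cancel, and
\[
\int W\,e^{-2tz^\beta}e^{-\kappa z-i\xi\cdot x''}dx=0,\qquad t\ge t_0 .
\]
On $\Gamma$ we have $\re z^\beta\ge c|z|^\beta$. So the integral is analytic in $t>0$ and continuous at $t=0$, and it vanishes at $t=0$. After rotations about the axis this says that $\mathcal LW=0$ for $\kappa<|\xi'|$. By \eqref{laplace}, $W=0$. \bull

We turn to potentials that need not decay.

\begin{theorem}\label{nodecay}
Let $n\ge3$, $0\le\sigma\le1/2$ and $\theta<3\pi/(8-4\sigma)$. Let $V_1,V_2$ be real, supported in $\Gamma$, and bounded by $C\jx^{-\sigma}$. Let $E>0$ be regular for both, as is almost every $E>0$. If $\mathcal R_1(E)=\mathcal R_2(E)$, then $V_1=V_2$.

In particular, this holds for arbitrary real bounded potentials supported in $\Gamma$ when $\theta<3\pi/8$.
\end{theorem}

\pf We may use the same $N$ for both potentials. For $f\in C_0^\infty(\Omega)$ put
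\[
w:=\phi_f^{(1)}-\phi_f^{(2)}=-\bigl(R_+^{(1)}-R_+^{(2)}\bigr)PU_f^- .
\]
Then $w\in\mathbb H^2_{-N}$, and $Pw$ is supported in $\Gamma$. Let $g\in C_0^\infty(\Omega)$. By hypothesis, $\int w\,PU_g^-=0$. By the symmetry of the resolvents and Lemma \ref{out},
\[
\int w\,PU_g^+=-\int PU_f^-\,\bigl(R_+^{(1)}-R_+^{(2)}\bigr)PU_g^+=0 .
\]
Lemmas \ref{nofar}(b) and \ref{rellich} show that $w$ is supported in $\Gamma$.

Let $u_1$ and $\tilde u_2$ be as in the preceding proof, and put $W:=V_1-V_2$. Since $(H_2-E)w=-W\phi_f^{(1)}$, formula \eqref{green} gives $\int W\phi_f^{(1)}\tilde u_2=0$. The function $W\tilde u_2$ lies in $L^2_N$ and is supported in $\Gamma$. Hence Theorem \ref{complete} yields \eqref{keyV}. The argument that follows \eqref{keyV} uses only that $W$ is bounded and supported in $\Gamma$, and it gives $W=0$. \bull

An octant of $\R^3$ lies in a cone of half-angle $\arccos(1/\sqrt3)<3\pi/8$, so it is covered by the theorem.

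Next we consider smooth potentials $V$ and magnetic fields $B$ such that
\[
|\partial^\alpha V|\le C_\alpha\jx^{-\rho-|\alpha|},\qquad
|\partial^\alpha B|\le C_\alpha\jx^{-1-\rho-|\alpha|},\qquad\rho>1,
\]
for all $\alpha$. We say that they are \emph{classical} if they are asymptotic sums at infinity of smooth homogeneous terms, in the sense of \cite[Section 4]{we2}. By \cite[Theorem 4.2]{wy}, for $n\ge3$ the scattering matrix at one energy determines all these terms.

\begin{theorem}\label{exp}
Let $n\ge3$ and let $(V_j,B_j)$, $j=1,2$, be classical. Suppose that their asymptotic series converge to $V_j$ and $B_j$ at all points outside $\Gamma$ with $|x|$ large. If $S_1(E)=S_2(E)$ for some $E>0$, then $V_1=V_2$ and $B_1=B_2$ in $\R^n$.
\end{theorem}

\pf The two sets of homogeneous terms coincide. Hence $V_1=V_2$ and $B_1=B_2$ outside the union of $\Gamma$ and a ball. We use the gauge of \cite[(4.4)--(4.6)]{we2}. It is of Class I, and for large $|x|$ the value $A_j(x)$ depends only on $B_j(sx)$, $s\ge1$. So also $A_1=A_2$ outside the union of $\Gamma$ and a ball. This union lies in a translate of $\Gamma$. A translation conjugates both scattering matrices by the same unitary operator, and Theorem \ref{short} applies. \bull

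\begin{remark}\label{sharp}\rm
When $A_1=A_2=0$, the proof of Theorem \ref{short} uses the reality of $V_j$ only for the existence of $R_+$. It therefore applies to complex short-range potentials for which $I+V_jR_0^+$ is invertible in $L^2_N$. In this class the geometric condition is sharp: uniqueness fails in every closed convex set with interior points that contains a line.

Indeed, such a set contains a tube, say around the $x_1$-axis. Following the one-sided Fourier support idea of \cite{lm}, take
\[
V=\varepsilon\,v(x_1)\,\eta(x_2,\dots,x_n),
\]
supported in the tube, with $\hat v\in C_0^\infty(3k,4k)$ and $\eta\in C_0^\infty$. For small $\varepsilon$ the Born series for $V\phi_f$ converges. The Fourier transform of each of its terms is supported in $\xi_1\ge2k$, so it vanishes on the sphere $|\xi|=k$. Hence $S(E)=I$. The real potential $\re V$ has zero Born amplitude, so for real potentials the linearized problem is not uniquely solvable in such a set either.
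\end{remark}

\end{document}
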